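\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FP}{\mathsf{FP}}
\newcommand{\numP}{\#\mathsf{P}}
\newcommand{\numCSP}[1]{\#\mathsf{CSP}(#1)}
\newcommand{\LM}[1]{\#\mathsf{LocalMaxCSP}(#1)}
\newcommand{\LMr}[1]{\#\mathsf{LocalMax}_r\mathsf{CSP}(#1)}
\newcommand{\SAT}{\#\mathsf{SAT}}
\newcommand{\BIS}{\#\mathsf{BIS}}
\newcommand{\IM}{\mathsf{IM}_2}
\newcommand{\Implies}{\mathsf{Implies}}
\newcommand{\APeq}{\equiv_{\mathsf{AP}}}
\newcommand{\APred}{\leq_{\mathsf{AP}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}

\title{The complexity of counting locally maximal satisfying assignments:
arbitrary domains and larger moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

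\begin{document}
\maketitle

\begin{abstract}
Goldberg and Jerrum classified the complexity of counting the satisfying
assignments of a Boolean Constraint Satisfaction Problem (CSP) in which no
single $0$ can be raised to a~$1$. We extend their dichotomy for exact
counting to every finite domain and every rule saying which values improve
on which. The problem is always in $\FP$ or $\numP$-complete. The dividing
line is a single identity between two ways of gluing six copies of an
instance, and it is decidable. On the Boolean domain, we extend both their
dichotomy and their approximation trichotomy to moves that raise up to $r$
variables, for every fixed~$r$. In their setting, counting locally maximal
assignments is never harder than counting all satisfying assignments. We show
that this persists for exact counting on every linearly ordered domain, but
fails for partial orders, for approximation on three values, and for moves
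of size two.
\end{abstract}

\section{Introduction}

A Constraint Satisfaction Problem (CSP) asks for an assignment of values
from a finite domain~$D$ to a set of variables, subject to constraints whose
relations come from a fixed finite language~$\Gamma$. The problem of counting
the satisfying assignments is written $\numCSP{\Gamma}$. For $D=\{0,1\}$ its
exact and approximate complexity are both known. (Terms that appear in this
introduction are defined in Section~\ref{sec:prelim}.)

\begin{theorem}[Creignou, Hermann \cite{CH}; Dyer, Goldberg, Jerrum \cite{DGJ}]
\label{thm:boolean}
Let $\Gamma$ be a Boolean language. If $\Gamma$ is affine then
$\numCSP{\Gamma}$ is in $\FP$. Otherwise it is $\numP$-complete, and it is
AP-interreducible with $\BIS$ if $\Gamma\subseteq\IM$ and with $\SAT$ if not.
\end{theorem}

Goldberg and Jerrum considered the \emph{locally maximal} satisfying
assignments, those that cease to be satisfying when any one $0$ is raised.

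\begin{theorem}[Goldberg, Jerrum {\cite[Theorems 3 and 4]{GJ}}]
\label{thm:GJ}
Let $\Gamma$ be a Boolean language. If $\Gamma$ is affine or essentially
monotone then counting locally maximal satisfying assignments is in $\FP$.
Otherwise it is $\numP$-complete, and it is AP-interreducible with $\BIS$ if
$\Gamma\subseteq\IM$ and with $\SAT$ if not.
\end{theorem}

Exact counting of \emph{all} satisfying assignments is understood far beyond
the Boolean case. Bulatov~\cite{Bul} proved a dichotomy for every finite
domain, and Dyer and Richerby~\cite{DR} showed that it is decidable. It was
extended to non-negative weights by Cai, Chen and Lu~\cite{CCL} and to complex
weights by Cai and Chen~\cite{CC}, whose criterion has recently been shown to
be decidable by Liu and Meng~\cite{LiuMeng}. For locally maximal assignments we
know of no classification beyond Theorem~\ref{thm:GJ}.

Our first result (Theorem~\ref{thm:main}) is a decidable dichotomy for
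counting locally maximal assignments over every finite domain. The relation
``$b$ improves on~$a$'' is arbitrary and need not even be acyclic. Our second
result (Theorem~\ref{thm:radius}) returns to the Boolean domain and gives both
the exact and the approximate classification when up to $r$ variables may be
raised together. Theorem~\ref{thm:GJ} is the case $r=1$. From $r=2$ onwards
the affine languages split into an easy class and a hard class. Our third
result (Theorem~\ref{thm:compare}) examines the conclusion of~\cite{GJ} that
local maximality never makes counting harder.

One might expect the first result to follow from the weighted dichotomies,
since inclusion--exclusion turns local maximality into a weight $\pm1$ on an
enlarged domain. The obstacle is that this weight is compulsory at every
variable, whereas a weighted $\#\mathsf{CSP}$ instance may use or omit each of
its functions. The difference matters. Binary OR is monotone, so it is easy in
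Theorem~\ref{thm:GJ}, but its enlarged version is $\numP$-hard once the weight
may be omitted. Moreover, which values cancel at a variable depends on the
instance, and cancellations can trigger one another along arbitrarily long
chains. We carry out all of these cancellations and record when each happens.
We then build gadgets that connect variables with different timings, and so
show that the problem is equivalent to one finite weighted problem. Outside
the hard cases, no negative weight survives.

Several tools are borrowed. Merging twins and counting homomorphisms by
inclusion--exclusion go back to Lov\'asz~\cite{Lov}. Gadgets that imitate the
identification of two vertices were studied by Lov\'asz and Szegedy~\cite{LS},
and interpolation along paths is due to Dyer and Greenhill~\cite{DG}. Bulatov
and Kazeminia~\cite{BK} used direct powers to find gadgets with non-vanishing
weights in modular counting. Deciding a rank condition through a sixth power
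of the domain is the method of~\cite{DR,CCL}. Our freezing gadgets for the
Boolean case are built from the maximality gadgets of~\cite{GJ}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Locally maximal Constraint Satisfaction Problems}

A \emph{language} $\Gamma$ is a finite set of relations, of positive arity, on
a finite non-empty domain~$D$. An \emph{instance} $I$ has a set $V$ of
variables and a collection of constraints $R(v_1,\ldots,v_k)$ with
$R\in\Gamma$ and $v_i\in V$. For $\sigma\colon V\to D$, we write
$\sigma_{[v\to b]}$ for the result of changing the value of $v$ to~$b$.

Let $\prec$ be any irreflexive binary relation on~$D$. A satisfying assignment
$\sigma$ is \emph{locally maximal} if $\sigma_{[v\to b]}$ is unsatisfying
whenever $\sigma(v)\prec b$. Let $L(I)$ be the number of these assignments,
and let $\LM{\Gamma,\prec}$ be the problem of computing~$L$. The problem
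of~\cite{GJ} has $D=\{0,1\}$ and $0\prec1$. If $\prec$ is empty we recover
$\numCSP{\Gamma}$, and if $\prec$ is disequality we count the isolated
satisfying assignments.

Now let $D=\{0,1\}$ and fix $r\geq1$. A \emph{move} from a satisfying
assignment is a non-empty set of at most $r$ variables, all with value~$0$,
such that raising all of them gives another satisfying assignment. A
satisfying assignment with no move is \emph{$r$-maximal}, and $\LMr{\Gamma}$
is the problem of counting these. All of these problems are in $\numP$.
Completeness for $\numP$ is under polynomial-time Turing reductions.

\subsection{Balance}

A \emph{marked instance} $F$ is an instance with two disjoint sets $X$ and $Y$
of variables. Given a bipartite multigraph $H$, form the instance $H[F]$ as
follows. Take one copy of $F$ for each edge of~$H$. For $u\in X$, identify the
copies of $u$ on edges with the same left endpoint. For $u\in Y$, identify the
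copies of $u$ on edges with the same right endpoint. We need just two
multigraphs, with left vertices $x,x'$, right vertices $y,y',z$, and edges
\[
H_1:\ xz,\ x'z,\ xy,\ xy,\ x'y',\ x'y';
\qquad
H_2:\ xz,\ x'z,\ xy,\ xy',\ x'y,\ x'y'.
\]

\begin{definition}
The pair $(\Gamma,\prec)$ is \emph{balanced} if $L(H_1[F])=L(H_2[F])$ for
every marked instance~$F$. The language $\Gamma$ is \emph{balanced} if
$(\Gamma,\emptyset)$ is.
\end{definition}

To explain the name, let $M$ be a matrix with row weights $\alpha$ and column
weights~$\beta$. Let $Z_H$ be the sum, over all maps from the left vertices of
$H$ to rows and the right vertices to columns, of the product of the weights
at the vertices and the entries at the edges. Expanding the square shows that
\begin{equation}\label{eq:sos}
Z_{H_1}-Z_{H_2}=\frac12\sum_{i,i',j,j',k}
\alpha_i\alpha_{i'}\beta_j\beta_{j'}\beta_k\,M_{ik}M_{i'k}
\bigl(M_{ij}M_{i'j'}-M_{ij'}M_{i'j}\bigr)^2 .
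\end{equation}
If $M$ is non-negative and the weights are positive, this vanishes exactly when
$M$ is \emph{block-rank-one}, meaning that any two rows are linearly dependent
or have disjoint supports. So $\Gamma$ is balanced if and only if, for every
marked instance, the matrix that counts the satisfying extensions of
assignments to $X$ and $Y$ is block-rank-one. This is the definition of
balance in~\cite{CCL}.

\begin{theorem}[\cite{Bul,DR}; in this form {\cite[Theorem 1]{CCL}}]
\label{thm:CCL}
If $\Gamma$ is balanced then $\numCSP{\Gamma}$ is in $\FP$. Otherwise it is
$\numP$-complete.
\end{theorem}

A relation is \emph{rectangular} if, at each position, any two values that have
a common extension to the remaining positions have the same set of extensions.
Marking a single constraint shows that every relation of a balanced language
is rectangular.

\subsection{Boolean relations}

A Boolean relation is \emph{affine} if it is the solution set of a linear
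system over $\mathbb{F}_2$. It is in $\IM$ if it is a conjunction of unary
constraints and constraints $\Implies=\{00,01,11\}$ on its own variables. It
is \emph{essentially monotone} if raising a $0$ in one of its tuples gives
another of its tuples, except at positions that are $0$ in every tuple. A
language is affine, or essentially monotone, if all of its relations are.

\begin{definition}\label{def:loose}
A Boolean language is \emph{$r$-loose} if some instance consisting of a single
constraint (possibly with repeated variables) has satisfying assignments
$s,s',s''$ such that
\begin{itemize}
\item $s<s'$ pointwise, and no satisfying assignment lies strictly between them;
\item the set $T$ of variables on which $s$ and $s'$ differ has size at most $r$; and
\item $s''$ is not constant on $T$.
\end{itemize}
\end{definition}

No language is $1$-loose. The relation $x\oplus y\oplus z=0$ is $2$-loose, as
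is shown by $s=000$, $s'=011$ and $s''=101$.

\subsection{The complexity of approximate counting}

We use the approximation-preserving (AP) reductions of~\cite{DGGJ}. Thus
$f\APred g$ means that $f$ has a fully polynomial randomised approximation
scheme that uses an approximation oracle for $g$, with inverse-polynomial error
tolerances, and $f\APeq g$ means that there are reductions both ways. The
problems $\BIS$ and $\SAT$ count the independent sets of a bipartite graph and
the satisfying assignments of a CNF formula. Every problem in $\numP$
AP-reduces to $\SAT$~\cite{DGGJ}. Also, $\SAT$ has a fully polynomial randomised
approximation scheme relative to an $\mathsf{NP}$ oracle (see~\cite{VV,DGGJ}).

\section{Main results}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a language on a finite domain $D$, and let $\prec$ be an
irreflexive relation on~$D$.
\begin{itemize}
\item If $(\Gamma,\prec)$ is balanced then $\LM{\Gamma,\prec}$ is in $\FP$.
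\item Otherwise, $\LM{\Gamma,\prec}$ is $\numP$-complete.
\end{itemize}
Given $D$, $\prec$ and $\Gamma$, it is decidable which case holds.
\end{theorem}

\begin{theorem}\label{thm:radius}
Let $\Gamma$ be a Boolean language and let $r\geq1$.
\begin{itemize}
\item If $\Gamma$ is essentially monotone, or is affine and not $r$-loose, then
$\LMr{\Gamma}$ is in $\FP$.
\item If $\Gamma\subseteq\IM$, and $\Gamma$ is neither essentially monotone nor
affine, then $\LMr{\Gamma}$ is $\numP$-complete and $\LMr{\Gamma}\APeq\BIS$.
\item In all other cases, $\LMr{\Gamma}$ is $\numP$-complete and
$\LMr{\Gamma}\APeq\SAT$.
\end{itemize}
\end{theorem}

Thus, for $x\oplus y\oplus z=0$, counting $2$-maximal assignments is hard even
approximately, although counting all satisfying assignments is easy. For
single-variable changes, the comparison is as follows.

\begin{theorem}\label{thm:compare}\leavevmode
\begin{enumerate}
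\item[(i)] If $\prec$ is a linear order then $\LM{\Gamma,\prec}$ is Turing
reducible to $\numCSP{\Gamma}$ in polynomial time, for every~$\Gamma$.
\item[(ii)] There are a partial order $\prec$ on four values and a language
$\Gamma$ such that $\numCSP{\Gamma}$ is in $\FP$ but $\LM{\Gamma,\prec}$ is
$\numP$-complete.
\item[(iii)] There are a linear order $\prec$ on three values and a language
$\Gamma$ such that $\numCSP{\Gamma}\APred\BIS$ but $\LM{\Gamma,\prec}\APeq\SAT$.
\end{enumerate}
\end{theorem}

We do not classify approximation on larger domains. That would include a
classification for approximating every $\numCSP{\Gamma}$, which as far as we
know is open.

\section{Other notions of maximality}

If any number of variables may be raised at once, we obtain maximality under
set inclusion. Durand, Hermann and Kolaitis~\cite{DHK} showed that the
corresponding counting problem for Boolean formulas is complete for
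$\#\cdot\mathsf{coNP}$, and Durand and Hermann~\cite{DH} showed that it is
$\numP$-complete for affine formulas. The contrast with the tractable affine
case of Theorem~\ref{thm:GJ} is noted in~\cite{GJ}. Theorem~\ref{thm:radius}
determines, for each affine language, the size of move at which tractability
is lost, if it is lost at all.

Local maximality has also been studied on restricted instances. Goldberg, Gysel
and Lapinskas~\cite[Theorem 1]{GGL} proved that counting the maximal
independent sets of a bipartite graph is AP-interreducible with $\SAT$.
Theorem~\ref{thm:compare}(iii) is the observation that three values suffice to
express their problem without restricting the instance.

\section{Proofs}

Theorem~\ref{thm:main} follows from the next two lemmas.

\begin{lemma}\label{lem:dich}
$\LM{\Gamma,\prec}$ is in $\FP$ if $(\Gamma,\prec)$ is balanced, and is
$\numP$-hard otherwise.
\end{lemma}

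\begin{lemma}\label{lem:decide}
It is decidable whether $(\Gamma,\prec)$ is balanced.
\end{lemma}

Theorem~\ref{thm:radius} follows from Theorem~\ref{thm:boolean}, the fact that
problems in $\numP$ AP-reduce to $\SAT$, and the next four lemmas, in which
$\Gamma$ is Boolean.

\begin{lemma}\label{lem:fp}
If $\Gamma$ is essentially monotone, or is affine and not $r$-loose, then
$\LMr{\Gamma}$ is in $\FP$.
\end{lemma}

\begin{lemma}\label{lem:bis}
If $\Gamma\subseteq\IM$ then $\LMr{\Gamma}\APred\BIS$.
\end{lemma}

\begin{lemma}\label{lem:pars}
If $\Gamma$ is not essentially monotone then there is a polynomial-time
reduction from $\numCSP{\Gamma}$ to $\LMr{\Gamma}$ that preserves the count
exactly.
\end{lemma}

\begin{lemma}\label{lem:loose}
If $\Gamma$ is affine and $r$-loose then $\LMr{\Gamma}$ is $\numP$-hard and
$\SAT\APred\LMr{\Gamma}$.
\end{lemma}

Sections~\ref{sec:sched}--\ref{sec:decide} prove Lemmas~\ref{lem:dich}
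and~\ref{lem:decide}. Sections~\ref{sec:easy} and~\ref{sec:hard} prove the
Boolean lemmas, and Section~\ref{sec:compare} proves Theorem~\ref{thm:compare}.

\subsection{Signed weights and schedules}\label{sec:sched}

A constraint with repeated variables is equivalent to a constraint on distinct
variables, whose relation is obtained by identifying positions. Adding these
finitely many relations to $\Gamma$ changes neither the counting problem nor
balance. Until the end of Section~\ref{sec:decide}, we therefore assume that
\emph{no constraint in an instance over $\Gamma$ repeats a variable}.

Let $\Omega$ be the set of pairs $(a,S)$ with $a\in D$ and
$S\subseteq\{b: a\prec b\}$, and let $\omega(a,S)=(-1)^{|S|}$. For $R\in\Gamma$,
let $\widehat R$ contain $((a_1,S_1),\ldots,(a_k,S_k))$ if
$(a_1,\ldots,a_k)\in R$ and this tuple stays in $R$ when any one $a_i$ is
replaced by any element of~$S_i$. A map $\phi\colon V\to\Omega$ \emph{satisfies}
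$R(v_1,\ldots,v_k)$ if $(\phi(v_1),\ldots,\phi(v_k))\in\widehat R$. Given weight
functions $\mu_v\colon\Omega\to\mathbb{Z}$ for $v\in V$, put
\[
Z(I,\mu)=\sum_{\phi\text{ satisfies }I}\ \prod_{v\in V}\mu_v(\phi(v)).
\]
We say that $v$ is \emph{pinned} to $\xi\in\Omega$ if $\mu_v$ is the indicator
function of~$\xi$.

\begin{lemma}\label{lem:ie}
If $\mu_v=\omega$ for all $v$ then $Z(I,\mu)=L(I)$. If every variable either has
weight function $\omega$ or is pinned, then $Z(I,\mu)\geq0$.
\end{lemma}
\begin{proof}
Write $\phi(v)=(\sigma(v),S_v)$ and fix $\sigma$, which must satisfy~$I$. Let
$U_v$ be the set of $b$ such that $\sigma(v)\prec b$ and $\sigma_{[v\to b]}$ is
satisfying. As no constraint repeats a variable, $\phi$ satisfies $I$ if and
only if $S_v\subseteq U_v$ for all~$v$. The sum over the sets $S_v$ therefore
factorises. A pinned variable contributes $0$ or~$1$. Any other variable
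contributes $\sum_{S\subseteq U_v}(-1)^{|S|}$, which is $1$ if $U_v$ is empty
and $0$ otherwise.
\end{proof}

We now simplify the weights, starting from $\mu_v=\omega$. Let $B_v$ be the
current support of~$\mu_v$. For a constraint $c$ on $v$ and $\xi\in B_v$, let
$N_c(v,\xi)$ be the set of assignments to the other variables of~$c$, from their
current supports, that satisfy $c$ together with $v\mapsto\xi$. There are two
kinds of \emph{step} at~$v$.
\begin{itemize}
\item \emph{Delete} $\xi\in B_v$: set $\mu_v(\xi)=0$. This is \emph{legal} if
$N_c(v,\xi)=\emptyset$ for some $c$ on~$v$.
\item \emph{Merge} $\xi\in B_v$ into $\xi'\in B_v\setminus\{\xi\}$: add
$\mu_v(\xi)$ to $\mu_v(\xi')$ and set $\mu_v(\xi)=0$. This is \emph{legal} if
$N_c(v,\xi)=N_c(v,\xi')$ for every $c$ on~$v$.
\end{itemize}
A legal step preserves $Z(I,\mu)$, and it remains legal if the supports of other
variables are made smaller. Every step strictly shrinks~$B_v$. Note that a merge
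removes $\xi'$ too if the two weights cancel.

A \emph{history} is a sequence of steps at one variable, starting
from~$\omega$. There are finitely many histories. We write $w_\eta$ for the
weight function at the end of history $\eta$, and $B_\eta$ for its support. A
\emph{label} is a history together with a strictly increasing vector of real
\emph{times}, one for each step. Labelling all of the variables determines all
of the supports at every moment. A labelled instance is a \emph{schedule} if the
following hold.
\begin{enumerate}
\item[(S1)] In each constraint $c$, no two variables have a time in common.
Whenever a variable $v$ of $c$ merges $\xi$ into $\xi'$, we have
$N_c(v,\xi)=N_c(v,\xi')$ just beforehand.
\item[(S2)] Whenever a variable $v$ deletes $\xi$, some constraint $c$ on $v$
has $N_c(v,\xi)=\emptyset$ just beforehand.
\end{enumerate}
The schedule is \emph{complete} if, after all of the steps, every support is
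non-empty and the following hold.
\begin{enumerate}
\item[(S3)] For each constraint $c$, each variable $v$ of $c$ and each
$\xi\in B_v$, the set $N_c(v,\xi)$ is non-empty.
\item[(S4)] For each variable $v$ and all distinct $\xi,\xi'\in B_v$, some
constraint $c$ on $v$ has $N_c(v,\xi)\neq N_c(v,\xi')$.
\end{enumerate}
In a schedule, the steps are legal when performed in order of time. (Simultaneous
steps are at variables that share no constraint, so their order is immaterial.)
Hence $L(I)=Z(I,\mu)$ for the final weights~$\mu$.

Any instance can be scheduled \emph{greedily} in polynomial time: perform legal
steps until none remains, giving the $i$th step time~$i$. Either some support
becomes empty, so that $L(I)=0$, or the schedule is complete.

Conditions (S1) and (S3) concern one labelled constraint at a time. Conditions
(S2) and (S4) concern one variable at a time, and survive the addition of
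constraints. Call one labelled constraint a \emph{copy} of another if they have
the same relation and the same labels in corresponding positions. We obtain a
gluing rule.
\begin{enumerate}
\item[(G)] Suppose that every constraint of a labelled instance is a copy of a
constraint in some complete schedule. Suppose also that, for every variable~$u$,
there is a variable $v$ with the same label in some complete schedule, such that
every constraint on $v$ has a copy with $u$ in the position of~$v$. Then the
instance is a complete schedule. The same holds with ``complete'' omitted
throughout.
\end{enumerate}

A \emph{sort} is a history that occurs in some complete schedule. If there are no
sorts then $L$ is zero on every instance that has a variable, and
Lemma~\ref{lem:dich} is trivial. So we assume that there are some. Whenever a
complete schedule has a constraint $R(v_1,\ldots,v_k)$ with histories
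$\eta_1,\ldots,\eta_k$, we call
$\widehat R\cap(B_{\eta_1}\times\cdots\times B_{\eta_k})$ a \emph{template
relation} on the sorts $\eta_1,\ldots,\eta_k$. The sorts and the template
relations form a finite object that depends only on $(\Gamma,\prec)$, so our
reductions may have it built in.

A \emph{template instance} $K$ has variables, each with a sort, and constraints
that apply template relations to variables of the right sorts. Here variables may
repeat. It may also have a multiset of \emph{links}, which are ordered pairs
$(u,u')$ of variables of the same sort, possibly with $u=u'$. Writing $w_u$ for
the weight function of the sort of $u$, we put
\[
Z(K)=\sum_\phi\ \prod_u w_u(\phi(u))
\prod_{\text{links }(u,u')}\frac{[\phi(u)=\phi(u')]}{w_u(\phi(u))},
\]
where $\phi$ ranges over the satisfying assignments that take each $u$ into the
support of~$w_u$, and $[\cdot]$ is an indicator. A link of sort $\eta$ is thus
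the matrix $W_\eta^{-1}$, where $W_\eta$ is the diagonal matrix of $w_\eta$
on~$B_\eta$. Dropping the times from a complete schedule on $I$ leaves a template
instance $K$ without links, and $L(I)=Z(K)$.

\subsection{Connector gadgets}

The converse simulation is the main task. Two variables of the same sort cannot
simply be identified, since their steps may have to occur at different times. We
join them by gadgets instead.

\begin{lemma}\label{lem:conn}
For each sort $\eta$ there is a complete schedule $G_\eta$ with two distinct
variables $g,g'$, its \emph{ends}, that share no constraint and have the same
label, with history~$\eta$, such that the following holds. For
$\xi,\xi'\in B_\eta$, let $A_\eta(\xi,\xi')=Z(G_\eta,\mu)$, where $\mu$ pins $g$
to $\xi$, pins $g'$ to $\xi'$, and gives all other variables their final weights.
Then the matrix $A_\eta$ is nonsingular. If every template relation is rectangular
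then $A_\eta$ is also diagonal.
\end{lemma}

\begin{proof}
Take a complete schedule with variable set $V$, in which some $v_0$ has
history~$\eta$. Let $w_v$ and $B_v$ be its final weights and supports. Let
$n=|B_\eta|$, and let $\bb=(b_1,\ldots,b_n)$ list~$B_\eta$. Put $P_v=B_v^n$, and
say that elements of these sets satisfy a constraint if they do so in each of the
$n$ coordinates. The set of extensions of $\pp\in P_v$ in a constraint $c$ is
$\prod_j N_c(v,p_j)$. It is non-empty by (S3), and a non-empty product determines
its factors. So (S4) gives:
\begin{equation}\label{eq:sep}
\text{distinct elements of $P_v$ have different extension sets in some
constraint on $v$.}
\end{equation}

Introduce a variable $(v,\pp)$ for each $v\in V$ and $\pp\in P_v$, and call it a
\emph{clone} of~$v$. Put $g=(v_0,\bb)$, and let $g'$ be one further clone
of~$v_0$. Every clone of $v$ receives the label of~$v$. Let $\iota$ send $(v,\pp)$
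to $\pp$ and $g'$ to~$\bb$. A \emph{candidate} is a constraint obtained from one
in the schedule by replacing each variable with one of its clones. No candidate
contains both $g$ and~$g'$. A candidate is \emph{true} if $\iota$ satisfies it,
and \emph{false} otherwise.

For a set $Q$ of false candidates, let $G_Q$ consist of $Q$ and all of the true
candidates. Since extension sets are non-empty, each clone of $v$ lies in a true
candidate for each constraint on~$v$. By (G), $G_Q$ is a complete schedule. Let
$A_Q$ be its matrix. We claim that
\begin{equation}\label{eq:det}
\sum_Q(-1)^{|Q|}\det A_Q\neq0 .
\end{equation}

For a permutation $\pi$ of $\{1,\ldots,n\}$, consider the maps $\phi$ that send
each clone of each $v$ into $P_v$, with $\phi(g)=\bb$ and
$\phi(g')=(b_{\pi(1)},\ldots,b_{\pi(n)})$. The \emph{weight} of $\phi$ is the
product of the final weights of all coordinates of all of its values, except those
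at $g$ and~$g'$. Then $\prod_jA_Q(b_j,b_{\pi(j)})$ is the total weight of the maps
that satisfy~$G_Q$. By inclusion--exclusion, the sum in~\eqref{eq:det} is the sum
over $\pi$ of $\operatorname{sgn}(\pi)$ times the total weight of the maps that
satisfy exactly the true candidates.

Let $\phi$ be such a map. If $\phi(v,\pp)=\phi(v,\pp')$ then exchanging these two
clones does not affect the truth of any candidate, so $\pp=\pp'$
by~\eqref{eq:sep}. Thus $\pp\mapsto\phi(v,\pp)$ is a permutation of $P_v$, for
every~$v$. Exchanging $g$ and $g'$ does not affect truth either. As the
permutations are onto, $\phi(g)$ and $\phi(g')$ have the same extensions in every
constraint on~$v_0$. They are equal by~\eqref{eq:sep}, so $\pi$ is the identity.
Finally, $\phi$ fixes the value $\bb$ at $g$ and permutes the remaining values, so
it has the same non-zero weight as~$\iota$. Since $\iota$ is itself one of these
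maps, \eqref{eq:det} follows. Choose $G_\eta=G_Q$ with $\det A_Q\neq0$.

For every constraint $c$ on $v_0$, the instance $G_Q$ contains a true candidate
on $g$, together with the same candidate on~$g'$. So $A_Q(\xi,\xi')\neq0$ implies
that $N_c(v_0,\xi)$ meets $N_c(v_0,\xi')$ for every such~$c$. If the template
relations are rectangular then these sets are equal, and $\xi=\xi'$ by (S4).
\end{proof}

\begin{lemma}\label{lem:pos}
If every template relation is rectangular then $w_\eta$ is positive on $B_\eta$
for every sort~$\eta$.
\end{lemma}
\begin{proof}
Pin one or both ends of $G_\eta$ to elements of $B_\eta$, give the other variables
weight function~$\omega$, and perform the steps at the unpinned variables only.
The support of a pinned variable is contained in the support that it would have
had at any moment, so these steps are still legal. By Lemma~\ref{lem:ie},
\[
A_\eta(\xi,\xi)\geq0
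\qquad\text{and}\qquad
\sum_{\xi'\in B_\eta}A_\eta(\xi,\xi')\,w_\eta(\xi')\geq0 .
\]
As $A_\eta$ is diagonal and nonsingular, $A_\eta(\xi,\xi)>0$, and so
$w_\eta(\xi)\geq0$. On $B_\eta$ it is not zero.
\end{proof}

Let $G_\eta^p$ be a chain of $p$ copies of $G_\eta$, in which the second end of
each copy is identified with the first end of the next. Its matrix is
$(A_\eta W_\eta)^pW_\eta^{-1}$.

\begin{lemma}\label{lem:retime}
Given any two labels with history $\eta$, and any sufficiently large $p$, the
times in $G_\eta^p$ can be chosen so that it is a complete schedule whose ends
have the given labels.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of strictly increasing time vectors for~$\eta$. It is
convex, and so connected. Call $(\tv,\tv')$ \emph{joinable} if the times in
$G_\eta$ can be changed to give a complete schedule whose ends have times $\tv$
and~$\tv'$. Conditions (S1)--(S4) depend only on the relative order of the times
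within each constraint. Applying an increasing bijection of $\mathbb{R}$ to all
times therefore shows that every pair $(\tv,\tv)$ is joinable. An end has no time
in common with any variable that shares a constraint with it, so its times can
then be perturbed slightly without changing these orders. Hence $(\tv,\tv')$ and
$(\tv',\tv)$ are both joinable for all $\tv'$ sufficiently close to~$\tv$.

It follows that the equivalence relation generated by ``joinable in both orders''
has open classes. As $\mathcal T$ is connected, there is only one class. So any
two time vectors are connected by a finite sequence of joinable pairs, which can
be lengthened at will using pairs $(\tv,\tv)$. Glue the corresponding schedules
by~(G).
\end{proof}

Marked template instances, and $H[K]$, are defined as for ordinary instances.

\begin{lemma}\label{lem:sim}\leavevmode
\begin{enumerate}
\item[(a)] Given a template instance $K$, the value $Z(K)$ can be computed in
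polynomial time with an oracle for~$L$.
\item[(b)] If $(\Gamma,\prec)$ is balanced then $Z(H_1[K])=Z(H_2[K])$ for every
marked template instance~$K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a standard label for each sort. For each template relation, fix a labelled
constraint in a complete schedule that gives rise to it.

Form $K^+$ from $K$ as follows. Move each constraint onto fresh, distinct
variables, and link each of these to the variable that it replaces. Also link each
original variable to one more fresh variable. Summing over a fresh variable
cancels the denominator of its link, so $Z(K^+)=Z(K)$. Replace each template
constraint by the labelled constraint fixed for its relation, and give all other
variables their standard labels.

The labels used come from a fixed finite set. By Lemma~\ref{lem:retime} there is
therefore a constant $p_0$ such that, for $p\geq p_0$, each link of sort $\eta$
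can be replaced by a completely scheduled chain $G_\eta^p$ with the correct labels
at its ends. Call the result~$K^{(p)}$. None of its constraints repeats a
variable, and every variable of $K^+$ is an end of some chain. By (G), $K^{(p)}$
is a complete schedule.

For $p\geq0$, let $Z_p$ be the value of $K^+$ when each link of sort $\eta$ is
evaluated as the matrix $(A_\eta W_\eta)^pW_\eta^{-1}$. We have shown that
\[
Z_0=Z(K)\qquad\text{and}\qquad Z_p=L(K^{(p)})\quad\text{for }p\geq p_0 .
\]
List the entries of these matrices, over all sorts, in a vector $\mathbf{z}_p$ of
constant length~$q$. Since every $A_\eta W_\eta$ is nonsingular,
$\mathbf{z}_{p+1}=\Lambda\mathbf{z}_p$ for a fixed nonsingular integer
matrix~$\Lambda$. If $K^+$ has $N$ links then $Z_p$ is a homogeneous polynomial of
degree $N$ in $\mathbf{z}_p$, with coefficients independent of~$p$. There are
$d\leq(N+1)^q$ monomials of degree~$N$. On them, $\Lambda$ induces a nonsingular
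integer matrix, which can be computed in polynomial time together with its
characteristic polynomial. The Cayley--Hamilton theorem gives a recurrence
\begin{equation}\label{eq:rec}
\sum_{i=0}^{d}c_iZ_{p+i}=0\quad(p\geq0),\qquad c_0\neq0,
\end{equation}
whose coefficients depend only on~$N$. To prove (a), obtain
$Z_{p_0},\ldots,Z_{p_0+d-1}$ from the oracle and run~\eqref{eq:rec} backwards.

For (b), give $K^+$ and $K^{(p)}$ the marking of~$K$. For $i=1,2$, the instance
$H_i[K^{(p)}]$ is a complete schedule by (G), and it arises from $H_i[K^+]$ by
replacing links with chains. Both $H_1[K^+]$ and $H_2[K^+]$ have $6N$ links, so
their sequences $Z_p$ obey the same recurrence~\eqref{eq:rec}. By balance, these
sequences agree for $p\geq p_0$. Hence they agree at $p=0$, where their values are
$Z(H_1[K])$ and $Z(H_2[K])$.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
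There are two cases.

\medskip\noindent\textbf{Case 1: some template relation $\rho$ is not
rectangular.} We show that the problem is $\numP$-hard and that $(\Gamma,\prec)$
is not balanced.

Regard the template relations as a language $\Gamma^\circ$ on the disjoint union
of the sets~$B_\eta$. It is not balanced, so $\numCSP{\Gamma^\circ}$ is
$\numP$-hard by Theorem~\ref{thm:CCL}. An instance in which some variable is
required to have two sorts is unsatisfiable. Any other instance is a template
instance, once its unconstrained variables have been set aside. Adding a link
$(u,u)$ at each variable cancels the weights. So Lemma~\ref{lem:sim}(a) reduces
$\numCSP{\Gamma^\circ}$ to $\LM{\Gamma,\prec}$.

Suppose, without loss of generality, that $\rho$ fails to be rectangular at its
first position. Let $K$ have the constraint $\rho(u_1,\ldots,u_k)$ and, for
each~$i$, a new variable $u_i'$ joined to $u_i$ by two links. Put $X=\{u_1,u_1'\}$
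and let $Y$ contain the remaining variables. Only assignments with
$\phi(u_i')=\phi(u_i)$ contribute. On these, the matrix of $K$ is the indicator of
$\rho$ multiplied by $\prod_iw_{u_i}(\phi(u_i))^{-2}$, and the row and column
weights are products of squares of non-zero integers. The matrix is non-negative
and is not block-rank-one, so $Z(H_1[K])\neq Z(H_2[K])$ by~\eqref{eq:sos}. By
Lemma~\ref{lem:sim}(b), $(\Gamma,\prec)$ is not balanced.

\medskip\noindent\textbf{Case 2: every template relation is rectangular.} By
Lemma~\ref{lem:pos}, the weights are positive integers. Define a language
$\Gamma^*$ whose domain has $w_\eta(\xi)$ copies of each pair $(\eta,\xi)$ with
$\eta$ a sort and $\xi\in B_\eta$. Its relations are the preimages of the template
relations, together with a unary relation for each sort.

A template instance $K$ without links gives an instance $K^*$ over $\Gamma^*$ with
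exactly $Z(K)$ satisfying assignments. If $K$ is marked then $H_i[K^*]$ has
$Z(H_i[K])$ satisfying assignments. Conversely, an instance over $\Gamma^*$ either
requires a variable to have two sorts, and is unsatisfiable, or is equivalent to
some $K^*$ together with unconstrained variables. Greedy scheduling now reduces
$\LM{\Gamma,\prec}$ to $\numCSP{\Gamma^*}$, and Lemma~\ref{lem:sim}(a) gives the
reverse reduction. By Theorem~\ref{thm:CCL}, it remains to show that
$(\Gamma,\prec)$ is balanced if and only if $\Gamma^*$ is.

If $(\Gamma,\prec)$ is balanced then Lemma~\ref{lem:sim}(b) gives the required
equality for each marked~$K^*$. A clash of sorts makes both sides zero, and an
unconstrained variable multiplies both sides by the same factor. So $\Gamma^*$ is
balanced.

Suppose that $\Gamma^*$ is balanced, and let $F$ be a marked instance
over~$\Gamma$. Schedule $F$ greedily and copy the labels to $H_1[F]$ and $H_2[F]$.
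By (G) these are schedules. If some final support is empty then
$L(H_1[F])=L(H_2[F])=0$. Otherwise $F$ yields a marked template instance $K$
without links, and $L(H_i[F])=Z(H_i[K])$ for $i=1,2$. These two values are equal
because $\Gamma^*$ is balanced.
\end{proof}

\subsection{Deciding balance}\label{sec:decide}

The decision procedure does not need the template. It rests on an isomorphism
theorem in the style of Lov\'asz~\cite{Lov}, Cai and Govorov~\cite{CG} and
Young~\cite{Young}. Versions of such theorems for restricted instances need care
(see~\cite{LiuMeng}), so we prove the one that we use.

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
A \emph{weighted structure} is a finite set with named relations and an integer
weight on each element. Its \emph{value} on an instance is the sum, over the
satisfying assignments, of the product of the weights of the values assigned.

We define two weighted structures $E_1,E_2$ on the set
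$\{X,Y,\circ\}\times\Omega^6$. In $E_i$, the six coordinates are indexed by the
edges of~$H_i$. There is a unary relation for each of the three marks $X$, $Y$
and~$\circ$. For each $R\in\Gamma$, there is a relation that ignores the marks and
requires $\widehat R$ to hold in all six coordinates. The weight of
$(\circ,\xi_1,\ldots,\xi_6)$ is $\prod_e\omega(\xi_e)$. The weight of
$(X,\xi_1,\ldots,\xi_6)$ is zero unless $\xi_e$ depends only on the left endpoint
of~$e$, in which case it is the product of $\omega$ over the values at the two
left vertices. The weights for $Y$ are defined likewise, using the three right
vertices. By Lemma~\ref{lem:ie}, the value of $E_i$ on an instance is the sum of
$L(H_i[F])$ over the markings $F$ that its mark constraints allow. So
$(\Gamma,\prec)$ is balanced if and only if $E_1$ and $E_2$ have the same value on
all instances in which no constraint repeats a variable.

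Two elements are \emph{twins} if replacing one by the other at any one position of
a tuple never affects membership in a relation. Repeatedly discard elements of
weight zero and merge twins, adding their weights. This preserves all values, so
we may assume that $E_1$ and $E_2$ have no twins and no zero weights. We claim
that their values now agree if and only if they are isomorphic as weighted
structures, which can be tested. One direction is clear.

Suppose that the values agree. By symmetry, assume that $|E_1|\geq|E_2|$. Let $k$
be the largest arity, and let $\lambda_i$ be the weight function of~$E_i$. Take a
set $U$ of variables with $m_a\geq k|E_1|$ copies of each $a\in E_1$. The
\emph{diagram} of a map $U\to E_i$ is the set of constraints on distinct variables
of $U$ that it satisfies. Let $\Delta$ be the diagram of the natural map
$U\to E_1$. By inclusion--exclusion, the total weight of the maps $U\to E_i$ with
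diagram $\Delta$ is the same for $i=1$ and $i=2$.

Let $\phi\colon U\to E_i$ have diagram~$\Delta$. For each $a$, choose a value
$\pi(a)$ that $\phi$ gives to at least $k$ copies of~$a$. Any tuple of elements
can be represented by distinct copies of this kind, so a tuple lies in a relation
of $E_1$ if and only if its image under $\pi$ lies in the corresponding relation
of~$E_i$. As $E_1$ has no twins, $\pi$ is injective. It is therefore an
isomorphism of the unweighted structures. Next, let $u$ be any copy of~$a$. Placing
$u$ in one position of a constraint, and chosen copies in the other positions,
shows that $\phi(u)$ is a twin of $\pi(a)$, and hence equal to it. So the maps with
diagram $\Delta$ are exactly those induced by unweighted isomorphisms, and
\[
\sum_{\pi\colon E_1\cong E_1}\ \prod_a\lambda_1(\pi(a))^{m_a}
=\sum_{\pi\colon E_1\cong E_2}\ \prod_a\lambda_2(\pi(a))^{m_a}
\qquad\text{whenever all }m_a\geq k|E_1| .
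\]
For distinct vectors $(z_a)$ with non-zero entries, the functions
$(m_a)\mapsto\prod_az_a^{m_a}$ are linearly independent on this range, by the
Vandermonde determinant. The vector $(\lambda_1(a))_a$ occurs on the left with a
positive coefficient, so it also occurs on the right. This gives an isomorphism
that preserves weights.
\end{proof}

\subsection{Proofs of the Boolean easiness lemmas}\label{sec:easy}

In this section and the next, constraints may again repeat variables. We write
$\one_T$ for the indicator vector of a set $T$ of variables. The \emph{kernel} of
a satisfiable affine instance or constraint is the space of differences, over
$\mathbb{F}_2$, between its satisfying assignments.

\begin{proof}[Proof of Lemma~\ref{lem:fp}]
For essentially monotone $\Gamma$ we argue as in~\cite{GJ}. Any variable that
occupies no always-zero position can be raised on its own. So a satisfiable
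instance has exactly one $r$-maximal assignment, in which precisely these
variables are~$1$, and it suffices to test this assignment.

Let $\Gamma$ be affine and not $r$-loose, and let $I$ be satisfiable. Partition
its variables into \emph{classes}, putting two variables together if they are
equal in every satisfying assignment. A class $T_0$ is \emph{movable} if
$|T_0|\leq r$ and $\one_{T_0}$ is in the kernel of~$I$. We claim that a satisfying
assignment $\sigma$ is $r$-maximal if and only if it is $1$ on every movable class.
Gaussian elimination then finds the movable classes and counts these assignments.

A movable class on which $\sigma$ is $0$ is a move. Conversely, let $T$ be a move
from~$\sigma$. It is a union of classes, and we let $T_0$ be one of them. Consider
a constraint $c$ with variable set~$V_c$. Take a maximal chain of satisfying
assignments of $c$ from $\sigma$ to $\sigma\oplus\one_T$, both restricted
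to~$V_c$. Its consecutive differences partition $T\cap V_c$ into sets of size at
most $r$ whose indicators lie in the kernel of~$c$. As $\Gamma$ is not $r$-loose,
every satisfying assignment of $c$ is constant on each of these sets. So each set
lies within one class, and $T_0\cap V_c$ is a union of some of them. This holds for
every $c$, so $\one_{T_0}$ is in the kernel of~$I$. Thus $T_0$ is a movable class
on which $\sigma$ is~$0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bis}]
Rewrite the instance using implications and unary constraints, and propagate the
forced values. Return $0$ if there is a contradiction, and otherwise remove the
forced variables. Order the strongly connected components of the remaining
implication digraph by reachability. The satisfying assignments correspond to the
down-sets of this order, a down-set being the set of components with value~$0$.

A move is a union of components that includes a maximal element of the down-set,
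and any maximal element with at most $r$ variables is itself a move. So the
$r$-maximal assignments correspond to the antichains of components that have more
than $r$ variables. These correspond in turn to the down-sets of the order induced
on those components. Counting them is an instance of $\numCSP{\{\Implies\}}$,
which AP-reduces to $\BIS$ by Theorem~\ref{thm:boolean}.
\end{proof}

\subsection{Freezing gadgets and the Boolean hardness lemmas}\label{sec:hard}

Suppose that $\Gamma$ is not essentially monotone. The constructions
in~\cite[Section 5.2]{GJ} give an instance over $\Gamma$ with two distinguished
variables $u,u'$ and the following properties. Every other variable has the same
value in all satisfying assignments. The set of pairs taken by $(u,u')$ is
$\{00,11\}$ (Cases 1, 2(b) and 3 there), or it is $\{01,10\}$ or $\{00,01,10\}$
(Cases 2(a) and 4).

We use this gadget to \emph{freeze} a variable $u$ of an instance~$I$. If the
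gadget gives $\{00,11\}$, attach a chain of $r$ fresh copies of it to~$u$. Every
satisfying assignment of $I$ extends uniquely, and raising any variable on the
chain would require raising $r+1$ variables. Otherwise, attach one fresh copy. Every
$r$-maximal assignment then has $u'=1-u$, and when this holds no move contains $u$
or~$u'$. In either case, after freezing each variable in a set $V_0$, the
$r$-maximal assignments are in bijection with the satisfying assignments of $I$
that have no move disjoint from~$V_0$.

\begin{proof}[Proof of Lemma~\ref{lem:pars}]
Freeze every variable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loose}]
Let $c$ be a constraint, with variable set $P$, for which $s,s',s''$ and $T$ are as
in Definition~\ref{def:loose}. Then $|T|\geq2$, so no variable of $T$ can be raised
on its own in~$s$. Hence $\Gamma$ is not essentially monotone, and we can freeze
variables. Since nothing lies between $s$ and $s'$, the only vectors in the kernel
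of $c$ that are supported within $T$ are $0$ and~$\one_T$. The kernel also contains
$\delta=s\oplus s''$, which is not constant on~$T$.

By Post's lattice (see~\cite{BRSV}), either every relation of an affine language is
a conjunction of unary constraints, equalities and disequalities, or the language
defines $x_1\oplus x_2\oplus x_3\oplus x_4=0$ by conjunction and existential
quantification. In the first case, the variables of $c$ that are not fixed would
fall into independent blocks, each taking two complementary patterns. The set $T$
would be a block with patterns $0$ and $\one_T$, contradicting the existence
of~$s''$. So we have a \emph{parity gadget} for the four-variable equation. Being
affine, it extends each solution of the equation in the same number of ways.

Given a loopless multigraph $G$, construct an instance as follows.
\begin{itemize}
\item Take variables $z_j$ for $j\in P$, where all $z_j$ with $j\in T$ are the same
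variable. Apply $c$ to them.
\item Take a variable $\tau_u$ for each vertex $u$.
\item For each edge $e=uv$, apply $c$ to variables $y_{e,j}$ for $j\in P$. If
$j\in T$ then $y_{e,j}$ is fresh. If $j\notin T$ and $\delta_j=0$ then $y_{e,j}$
is~$z_j$. If $j\notin T$ and $\delta_j=1$ then $y_{e,j}$ is fresh, and a parity
gadget imposes $y_{e,j}=z_j\oplus\tau_u\oplus\tau_v$.
\item Freeze every variable except the $y_{e,j}$ with $j\in T$.
\end{itemize}
The variables $z_j$ have some number $\kappa\geq1$ of satisfying assignments, since
$s$ is one. Fix such an assignment $z$, and fix~$\tau$. On the edge $e=uv$, the
constraint $c$ then has exactly two satisfying assignments, namely
$z\oplus(\tau_u\oplus\tau_v)\delta$ and its sum with~$\one_T$. If $\tau_u=\tau_v$,
they are all-zero and all-one on $T$, and exactly the first has a move. If
$\tau_u\neq\tau_v$, they are incomparable and neither has a move. The unfrozen
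variables of different edges do not interact. So, for a constant $\lambda\geq1$
that accounts for the parity gadgets, the number of $r$-maximal assignments is
\[
\kappa\,\lambda^{|E(G)|}\sum_{\tau\colon V(G)\to\{0,1\}}2^{\mathrm{cut}(\tau)},
\]
where $\mathrm{cut}(\tau)$ is the number of edges whose endpoints receive different
values.

The sum is the partition function of the matrix
$\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. Bulatov and
Grohe~\cite{BG} showed that the partition function of a symmetric non-negative
matrix that is not block-rank-one is $\numP$-hard. For approximation, let $G$ have
$n$ vertices and maximum cut $m$, and replace each edge by $k=n+3$ parallel edges.
The sum then lies between $2^{km}$ and $2^{km+n}$, so an estimate within a factor
of~$2$ determines~$m$. An approximation oracle thus decides an
$\mathsf{NP}$-complete problem, and hence $\SAT\APred\LMr{\Gamma}$.
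\end{proof}

\subsection{Comparison with counting all satisfying assignments}
\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
(i) As in Section~\ref{sec:sched}, assume that no constraint repeats a variable. If
some relation is not rectangular then $\numCSP{\Gamma}$ is $\numP$-complete, and
there is nothing to prove. Otherwise, call two values \emph{equivalent at $v$} if
they have the same extensions in every constraint on~$v$. By rectangularity, if
$\sigma$ is satisfying then $\sigma_{[v\to b]}$ is satisfying exactly when $b$ is
equivalent to $\sigma(v)$ at~$v$. So the set of satisfying assignments is a disjoint
union of products of equivalence classes. As $\prec$ is linear, each product contains
exactly one locally maximal assignment. Writing $n(\sigma)$ for the size of the
product that contains~$\sigma$, we have $L(I)=\sum_\sigma n(\sigma)^{-1}$, where the
sum is over satisfying assignments.

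For each original variable $v$, add $j$ new variables. Give each of them a duplicate
of every original constraint on $v$, with the new variable in place of~$v$. The
resulting instance has $\sum_\sigma n(\sigma)^j$ satisfying assignments. Each
$n(\sigma)$ is a product of $|V|$ integers between $1$ and $|D|$, so there are at
most $(|V|+1)^{|D|}$ possible values. Vandermonde interpolation recovers the number
of $\sigma$ with each value, and hence~$L(I)$.

(ii) Let $D=\{0,1\}^2$ with the product order. Let $\Gamma=\{R\}$, where $R(x,y,z)$
says that the six bits of $x$, $y$ and $z$ have even sum. Gaussian elimination solves
$\numCSP{\Gamma}$. Let $F$ be this one constraint, with $X=\{x\}$ and $Y=\{y\}$. In a
satisfying assignment of $H_i[F]$, a variable can change to exactly the values of the
same parity. The even class $\{00,11\}$ has one maximal element, and the odd class
$\{01,10\}$ has two. So $L(H_i[F])=Z_{H_i}$ for
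$M=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ and
$\alpha=\beta=(1,2)$. By~\eqref{eq:sos}, $(\Gamma,\prec)$ is not balanced, and
Theorem~\ref{thm:main} applies.

(iii) Let $D=\{0,1,2\}$ with its usual order, and let $\Gamma=\{R\}$ for
$R=\{(0,1),(0,2),(1,1)\}$. A variable that occurs in both positions of $R$ is forced
to be~$1$. For a variable that occurs only in the second position, rename the value
$2$ as~$0$. Then $R$ becomes $\Implies$, so $\numCSP{\Gamma}\APred\BIS$ by
Theorem~\ref{thm:boolean}. Given a bipartite graph without isolated vertices, apply
$R$ to each edge, from left to right. The left vertices with value $1$ and the right
vertices with value $2$ form an independent set. This gives a bijection between the
locally maximal assignments and the maximal independent sets. Isolated vertices do not
affect the number of maximal independent sets, so the result follows
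from~\cite[Theorem 1]{GGL}.
\end{proof}

\end{document}
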